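\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\ve}{\varepsilon}

\title[Multi-bump solutions for every periodic $K$]{Multi-bump solutions of
$-\Delta u=K(x)u^{\frac{n+2}{n-2}}$ for every nonconstant periodic $K$ in
dimensions $3$, $4$ and $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive solutions of finite energy of the scalar curvature equation
\[
-\Delta u=K(x)u^{\frac{n+2}{n-2}}\quad\mbox{in }\R^n,
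\]
where $K$ is periodic and positive, or only of positive mean. For $n=3,4,5$ we
prove that every nonconstant such $K\in C^2$ admits solutions with any
sufficiently large number of bumps. Hence the energies of the solutions are
bounded if and only if $K$ is constant. Nothing is assumed about the critical
points of $K$. For $n\ge6$ the same holds if a bounded component of the
maximum set contains one point where $K$ is flat of order greater than
$\frac{n-2}{2}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the equation
\begin{equation}\label{eq}
-\Delta u=K(x)u^{p},\quad u>0\quad\mbox{in }\R^n,\qquad p=\frac{n+2}{n-2},
\quad n\ge3 .
\end{equation}
Its solutions of finite energy are the positive critical points of
\[
I(u)=\frac12\int|\nabla u|^2-\frac1{p+1}\int K(u^+)^{p+1}
\]
in $\mathcal D=D^{1,2}(\R^n)$, where
$\langle u,v\rangle=\int\nabla u\cdot\nabla v$.

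Put $\alpha=\frac{n-2}2$. By the theorem of Caffarelli--Gidas--Spruck
\cite{CGS}, the only solutions for $K\equiv1$ are the bubbles
\[
U_P(x)=(n(n-2))^{\alpha/2}\Big(\frac{\lambda}{\lambda^2+|x-\xi|^2}\Big)^{\alpha},
\qquad P=(\xi,\lambda)\in\HH:=\R^n\times(0,\infty).
\]
They all have the same energy $S=\frac1n\int U_P^{p+1}$. We regard $\HH$ as
hyperbolic space.

A periodic coefficient changes this picture. Li \cite{L,L1,L2} obtained
infinitely many multi-bump solutions concentrating near isolated sets of maximum
points of $K$, using the variational gluing of S\'er\'e \cite{Se} and Coti
Zelati--Rabinowitz \cite{CR}. In general dimension this needs flatness of order
$\beta>n-2$. Li--Wei--Xu \cite{LWX} obtained estimates independent of the number
of bumps, and placed bumps on lattices of dimension less than $\frac{n-2}2$,
$n\ge5$. They assume that near a critical point
\[
K(x)=K(0)+\sum a_i|x_i|^\beta+\cdots,\qquad n-2<\beta<n,\quad a_i\ne0,\quad
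\sum a_i<0 .
\]
Deng--Lin--Yan \cite{DLY} proved local uniqueness and periodicity of such
solutions. Without periodicity, Wei--Yan \cite{WY} found solutions of
arbitrarily large energy for a class of radial $K$, while Ji--Pu \cite{JP}
recently gave a $K$ which is maximal on a sphere and admits only finitely many
solutions.

All these results prescribe the behavior of $K$ near a critical set, and they
leave out very simple periodic functions. The maximum set of $2+\cos2\pi x_1$
has no bounded component. A nondegenerate maximum is not flat enough when $n=5$.
A function which equals its maximum outside a lattice of small balls has a
connected maximum set, along which the bumps can slide towards each other. The
question behind this line of work is whether periodicity alone produces
multi-bump solutions. We answer it in dimensions three, four and five.

\medskip
\noindent{\bf Main Theorem:} {\em Let $3\le n\le5$, and let $K\in C^2(\R^n)$ be
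$1$-periodic in each variable and have positive mean. Then \eqref{eq} has
solutions in $\mathcal D$ of arbitrarily large energy if and only if $K$ is not
constant.}
\medskip

A more precise statement holds in every dimension $n\ge3$, under the following
conditions.
\begin{enumerate}
\item[{\bf(H1)}] $K$ is nonconstant, H\"older continuous with exponent
$\gamma\in(0,1)$, $1$-periodic in each variable, and has positive mean.
\item[{\bf(H2)}] There are a global maximum point $x_0$ and $\beta>\frac{n-2}2$
with $K(x_0)-K(x)\le C|x-x_0|^\beta$.
\item[{\bf(H3)}] Either $n\le5$, or for some $\delta>0$ the component of
$\{K>K(x_0)-\delta\}$ containing $x_0$ has infinitely many distinct integer
translates.
\end{enumerate}
Multiplying $u$ by a constant, we assume that the mean of $K$ is $1$. We write
$\kappa=\max K$, and we may take $\beta<n$.

\begin{Theorem}\label{T1}
Assume {\bf(H1)}--{\bf(H3)}. For every $\epsilon>0$ there is $N_0$ such that for
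every $N\ge N_0$, equation \eqref{eq} has a solution
$u\in\mathcal D\cap C^2(\R^n)$ with $|I(u)-NS|\le\epsilon N$ and
\[
|u-W|\le\epsilon W\ \mbox{ in }\R^n,\qquad
W=\kappa^{-\alpha/2}\big(U_{P_0}+U_{P_{N+1}}\big)+\sum_{k=1}^NU_{P_k}.
\]
The points $P_k=(\xi_k,\lambda_k)$ have mutual hyperbolic distances greater than
$1/\epsilon$. Moreover $\lambda_k>1/\epsilon$ for $1\le k\le N$, while
$\lambda_k<\epsilon$ and $K(\xi_k)>\kappa-\epsilon$ for $k=0,N+1$.
\end{Theorem}

If $n\le5$ and $K\in C^2$, then {\bf(H2)} holds with $\beta=2$. So the Main
Theorem follows from Theorem \ref{T1} and \cite{CGS}.

\begin{remark}
Condition {\bf(H3)} holds if $x_0$ lies in a bounded component of the maximum
set. Thus for $n\ge6$ the flatness order $n-2$ of \cite{L2,LWX} is halved, it is
needed at one point only, and there is no nondegeneracy condition. We do not know
whether the Main Theorem holds for $n\ge6$ without {\bf(H2)} and {\bf(H3)}.
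\end{remark}

\begin{remark}
The papers \cite{L,L1,L2,LWX} need periodicity in only some of the variables.
For a theorem about all $K$ this cannot suffice. If $K$ and $\nabla K$ are
bounded and $\partial_nK>0$, the identity $\int\partial_nK\,u^{p+1}=0$ excludes
solutions in $\mathcal D$.
\end{remark}

The solutions differ from those above, since all but two of their bumps are much
wider than the period. The points $P_1,\dots,P_N$ lie along a geodesic arch in
$\HH$, and neighbors attract each other with a nearly constant force $t$. Two
effects keep the arch from contracting. First, the oscillation of $K$ lowers the
energy of a bubble of large width $\lambda$ by $c_2\lambda^{-2}$, and $c_2>0$ for
every nonconstant $K$. This pulls the two ends down. Second, each end is tied to
a narrow bubble near the maximum set. Such a bubble costs $\lambda^\beta$ and
gains a multiple of $\lambda^\alpha$, which explains {\bf(H2)}.

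The main difficulty is that the two narrow bubbles may still slide. As
$N\to\infty$ we obtain an exact periodic potential $\Psi(t,\cdot)$ for each end.
For almost every $t$, its low sublevel sets have the homotopy type of a proper
subset $D$ of the torus. If there were no solution, the two ends could always be
pushed towards each other, and a certain $\Z^n$-cover of $D\times D$ would have
finite dimensional homology. We show that for $n\le5$ no such $D$ exists.

We close with the sources of our tools. Chains of spheres go back to Schoen
\cite{Sc} and Mazzeo--Pacard \cite{MP}; for towers of bubbles see del
Pino--Dolbeault--Musso \cite{DDM}. The number of bubbles is used as a large
parameter in \cite{WY}, and estimates uniform in it are the theme of \cite{LWX}.
The correction $c_2\lambda^{-2}$ comes from the usual corrector of
homogenization \cite{BLP}. The choice of $t$ is a relative of Struwe's
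monotonicity trick \cite{St}. The use of characters to test finiteness of the
homology of a cover is due to Dwyer--Fried \cite{DF}, and the moving of homology
classes in covers is studied by Farber--Sch\"utz \cite{FS}.

Section \ref{S2} reduces \eqref{eq} to a problem for the points $P_k$. Section
\ref{S3} solves for the wide bubbles. Section \ref{S4} locates the two ends and
proves Theorem \ref{T1}. Appendix A treats a single bubble, and Appendix B
contains the topological lemma.

\section{Finite Dimensional Reduction}\label{S2}

Throughout, $\tau>0$ is small. The positive constants $C,c,\theta$ may change
from line to line, and depend neither on $\tau$ nor on the number of bubbles.
Derivatives at $(\xi^0,\lambda^0)\in\HH$ are taken in the coordinates
$(\xi-\xi^0)/\lambda^0$, $\log(\lambda/\lambda^0)$. Products carry the maximum
norm. For $P,P'\in\HH$ at distance $d$ let
\[
\ve(P,P')=(2\cosh d)^{-\alpha}
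=\Big(\frac{\lambda\lambda'}{\lambda^2+\lambda'^2+|\xi-\xi'|^2}\Big)^\alpha .
\]
It is well known \cite{B} that
$\langle U_P,U_{P'}\rangle=c_0\,\ve\,(1+O(\ve^\theta))$ with $c_0=c_0(n)>0$.

Fix $\theta_0,C_0>0$. A {\em chain} is a family $P=(P_i)_{i\in J}$, indexed by a
finite interval of integers, such that
\begin{itemize}
\item all $P_i$ lie within distance $C_0$ of one geodesic;
\item $\ve_{ij}:=\ve(P_i,P_j)\le\tau^{\theta_0|i-j|}$ for $i\ne j$;
\item each $P_i$ is {\em wide}, that is $\lambda_i\ge\tau^{-\theta_0}$, or
{\em narrow}, that is $\lambda_i+\kappa-K(\xi_i)\le\tau^{\theta_0}$.
\end{itemize}
Put $\kappa_i=1$ for wide and $\kappa_i=\kappa$ for narrow points, and
\[
\sigma_i=\kappa_i^{-\alpha/2}U_{P_i},\qquad W=\sum_i\sigma_i,\qquad
\ve_i=\sum_{j\ne i}\ve_{ij},\qquad h_i=K/\kappa_i-1 .
\]
After a M\"obius transformation the geodesic is the vertical axis. Then
$|x|^\alpha\sigma_i\asymp e^{-\alpha|\log|x|-s_i|}$ with $|s_i-s_j|\ge1$ for
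$i\ne j$. Hence
\begin{equation}\label{overlap}
W\le C\max_i\sigma_i .
\end{equation}

\begin{Proposition}\label{P2}
For small $\tau$ there is a smooth map $P\mapsto u_P\in\mathcal D$ on chains,
commuting with integer translations, such that $|u_P-W|\le\tau^\theta W$ and
$E(P):=I(u_P)$ has the following properties.
\begin{enumerate}
\item[(a)] $|\nabla^kE|\le C_k|J|$ for all $k$. If $\nabla E(P)=0$, then $u_P$
solves \eqref{eq}.
\item[(b)] With $E(P_i)$ the value on the one-point chain,
\[
\Big|\nabla_{P_i}\Big(E(P)-E(P_i)+\sum_{j\ne i}\langle\sigma_i,\sigma_j\rangle
\Big)\Big|\le\tau^\theta\ve_i .
\]
\item[(c)] $E=\sum_iE_i$ with $E_i=\kappa_i^{-\alpha}S+O(\tau^\theta)$. If $P'$
is the subchain indexed by $J'\ni i$, then
$|E_i(P)-E_i(P')|\le C\sum_{j\in J\setminus J'}\ve_{ij}^\theta$.
\item[(d)] Let $E^0$ be the corresponding function for $K\equiv1$, with all
$\kappa_i=1$ and no condition on the widths. It is invariant under the isometries
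of $\HH$, and $|E-E^0|\le C|J|^C(\min_i\lambda_i)^{-\theta}$ on chains of wide
points.
\end{enumerate}
\end{Proposition}

\begin{proof}
{\bf Step 1.} We write the equation as a weakly coupled system. The metric
$U_{P_i}^{p-1}dx^2$ identifies $\R^n$ with a fixed round sphere $\mathbb S$
minus a point, with volume element $d\nu_i=U_{P_i}^{p+1}dx$. We have
\[
-\Delta(\sigma_iv)=\kappa_i\sigma_i^p(1-\Delta_{\mathbb S})v ,
\]
and $v\mapsto U_{P_i}v$ is an isometry of $H^1(\mathbb S)$ onto $\mathcal D$. In
the $i$-th equation below, norms are taken on this $i$-th sphere.

The operator $\G=(1-\Delta_{\mathbb S})^{-1}$ maps $L^q$ to $W^{1,q}$ for
$1\le q\le\infty$, and $L^{2n}$ to $W^{1,\infty}$. The kernel of $1-p\G$ is the
space $\mathcal H$ of first spherical harmonics, and $\sigma_i\mathcal H$ is
spanned by the derivatives of $\sigma_i$ in $P_i$. Let $\Pi$ be the $L^2$
projection onto $\mathcal H$. By the Fredholm alternative,
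\[
\mathcal L(\phi,Y)=(\phi-p\G\phi-\G Y,\ \Pi\phi)
\]
is an isomorphism of $W^{1,q}\times\mathcal H$ for $1\le q\le\infty$. For
$j\ne i$ let $\rho_{ij}=\min(1,\sigma_j/\sigma_i)$. Since
$U_{P_j}/U_{P_i}=\G\big((U_{P_j}/U_{P_i})^p\big)$,
\begin{equation}\label{ratio}
\|\sigma_j/\sigma_i\|_{L^{n/(n-1)}}+\|\sigma_j/\sigma_i\|_{W^{1,1}}\le C\ve_{ij},
\qquad\|\rho_{ij}\|_{L^q}\le C\ve_{ij}^{1/q}.
\end{equation}

We look for $u=\sum\sigma_iv_i$ with $v_i=1+\phi_i$. Put
\[
\zeta_j=\sigma_j\Big(\sum_l\sigma_l^p\Big)^{-1/p},\qquad w=\sum_j\zeta_jv_j ,
\]
so that $u^p=w^p\sum\sigma_l^p$. With unknown $Y_i\in\mathcal H$ we require
\begin{equation}\label{sys}
(1-\Delta_{\mathbb S})v_i=(1+h_i)w^p+Y_i,\qquad
u-W\perp\sigma_i\mathcal H\ \mbox{ in }\mathcal D .
\end{equation}
Summing the equations gives
\begin{equation}\label{mult}
-\Delta u=Ku^p+\sum_i\kappa_i\sigma_i^pY_i .
\end{equation}
With $f_i=(1+h_i)(w^p-v_i^p)$, the system \eqref{sys} reads
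\begin{equation}\label{fix}
\mathcal L(\phi_i,Y_i)=\Big(\G\big[h_iv_i^p+(v_i^p-1-p\phi_i)+f_i\big],\
-\Pi\sum_{j\ne i}\frac{\sigma_j}{\sigma_i}\phi_j\Big).
\end{equation}

By \eqref{overlap}, $1\le\sum\zeta_j\le C$. Also $\zeta_j\le\rho_{ij}$ and
$0\le1-\zeta_i\le\sum_{j\ne i}\rho_{ij}$. So, when all $|\phi_j|\le\frac12$, we
have pointwise
\[
|f_i|+\Big|\frac{\partial f_i}{\partial v_i}\Big|\le C\sum_{j\ne i}\rho_{ij},
\qquad\Big|\frac{\partial f_i}{\partial v_j}\Big|\le C\rho_{ij}\quad(j\ne i).
\]
Now use \eqref{ratio}, the bound $\sum_{j\ne i}\ve_{ij}^{1/2n}\le\tau^\theta$
and Lemma \ref{A1}. They show that \eqref{fix} defines a contraction of a fixed
small ball for the norm $\max_i(\|\phi_i\|_{W^{1,\infty}}+|Y_i|)$. Its fixed
point has norm at most $\tau^\theta$. This defines $u_P$.

For $P$ near a given $P^0$, take $\sigma_iv_i/\sigma_i^0$ as unknowns on the
spheres of $P^0$. Then $h_i$ does not depend on $P$. The functions
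$\sigma_i/\sigma_i^0$ are smooth with bounded derivatives, and
$|\nabla_P^k\zeta_j|\le C_k\zeta_j$. By the implicit function theorem the unknowns
are smooth in $P$, with all derivatives bounded independently of $J$. Testing
\eqref{mult} with $u$ gives $E=\sum E_i$, where
\begin{equation}\label{Ei}
E_i=\kappa_i^{-\alpha}\int\Big(\frac1n(1+h_i)w^p+\frac12Y_i\Big)
\frac u{\sigma_i}\,d\nu_i .
\end{equation}
The first assertions of (a) and (c) follow.

\medskip
{\bf Step 2.} We compute the gradient. Let $(\phi_i^*,Y_i^*)$ be the solution for
the one-point chain $P_i$. Subtract the two equations \eqref{fix} and invert
$\mathcal L$ on $W^{1,1}$. The first two terms in the bracket contribute at most
$\tau^\theta\|\phi_i-\phi_i^*\|_{W^{1,1}}$, and $\|f_i\|_{L^1}\le C\ve_i$. Hence
\begin{equation}\label{L1}
\|\phi_i-\phi_i^*\|_{W^{1,1}}+|Y_i-Y_i^*|\le C\ve_i .
\end{equation}
Applying $\Pi$ to the first component then gives
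$Y_i-Y_i^*=-\Pi f_i+O(\tau^\theta\ve_i)$. With
$g=\sum_{j\ne i}\sigma_j/\sigma_i$ we have $\zeta_i=1+O(g^p)$, and therefore
\[
f_i=p(1+h_i)g+O\big(\tau^\theta g+g^{n/(n-1)}\big).
\]
By \eqref{ratio} and Lemma \ref{A1},
\begin{equation}\label{Y}
Y_i-Y_i^*=-p\,\Pi g+O(\tau^\theta\ve_i).
\end{equation}

Let $\partial$ be a coordinate derivative at $P_i$. By \eqref{mult},
$p\,\partial E=\sum_j\langle\sigma_jY_j,\partial u\rangle$. Differentiating the
orthogonality conditions gives, for $Y\in\mathcal H$,
\begin{equation}\label{orth}
\langle\sigma_jY,\partial u\rangle=\langle\sigma_jY,\partial\sigma_i\rangle
+\delta_{ij}\int b(Y)\,\frac{u-W}{\sigma_i}\,d\nu_i .
\end{equation}
Here $b:\mathcal H\to L^\infty$ is a bounded linear map which does not depend on
the other bubbles. For $j\ne i$ the right side is $O(\ve_{ij}|Y|)$. So the matrix
\eqref{orth} is within $\tau^\theta$ of a uniformly invertible block diagonal
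matrix, and $\nabla E=0$ forces all $Y_j$ to vanish. This proves (a). Subtracting
the same formula for the one-point chain, and using \eqref{L1} and \eqref{Y},
\[
\partial E(P)-\partial E(P_i)
=-\langle\sigma_i\Pi g,\partial\sigma_i\rangle+O(\tau^\theta\ve_i)
=-\sum_{j\ne i}\langle\sigma_j,\partial\sigma_i\rangle+O(\tau^\theta\ve_i).
\]
This is (b).

\medskip
{\bf Step 3.} For $i\in J'$ let $d_i$ be the distance in
$W^{1,\infty}\times\mathcal H$ between the $i$-th components for $P$ and $P'$.
Deleting the bubbles outside $J'$, with the other $v_j$ unchanged, changes $w$ by
at most $C\sum_{j\notin J'}\rho_{ij}$. The estimates of Step 1 therefore give
\[
d_i\le C\sum_{j\notin J'}\ve_{ij}^{1/2n}
+C\sum_{j\in J',\,j\ne i}\ve_{ij}^{1/2n}d_j .
\]
Let $\delta_i=\sum_{l\notin J'}\ve_{il}^{1/4n}$. The triangle inequality in $\HH$
gives $\ve_{ij}\ve_{jl}\le\ve_{il}$, so $\ve_{ij}^{1/4n}\delta_j\le\delta_i$.
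Looking at the largest ratio $d_i/\delta_i$, we get $d_i\le C\delta_i$. It
follows that $w$ changes by at most $C\delta_i$ in $L^n(\nu_i)$, and $u/\sigma_i$
by at most $C\delta_i$ in $L^1(\nu_i)$. Now \eqref{Ei} and \eqref{ratio} give
(c).

\medskip
{\bf Step 4.} For $K\equiv1$ the whole construction is M\"obius invariant. On the
$i$-th sphere $u/\sigma_i$ and $w$ have $H^1$ norms at most $C|J|$, because
$|\nabla w|\le|\nabla(u/\sigma_i)|+C\sum_j|\nabla(\sigma_j/\sigma_i)|$. The
solution for $K\equiv1$ satisfies \eqref{fix} up to the error $\G(h_iw^p)$. By
Lemma \ref{A1} this error is at most $C|J|\lambda_i^{-\theta}$ in $W^{1,\infty}$.
So the two fixed points differ by at most $C|J|(\min\lambda_i)^{-\theta}$. One
more use of Lemma \ref{A1}, in \eqref{Ei}, gives (d).
\end{proof}

\section{Solving a finite dimensional problem}\label{S3}

For a narrow point put $e(\xi,\lambda)=E(\xi,\lambda)-\kappa^{-\alpha}S$. Let
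$c_1=c_0\kappa^{-\alpha/2}$, and let $c_2>0$ be the constant of Lemma \ref{A2}.
For $t\in[\tau,2\tau]$ and $0\le\lambda\le1$ define $\mu=\mu_t(\lambda)$,
$T=T_t(\lambda)$ and $H=H_t(\lambda)$ by
\[
2c_2\mu^{-2}+T=t,\qquad T=\alpha c_1(\lambda/\mu)^\alpha,\qquad
H=\int_0^\lambda T_t(s)\,\frac{ds}s .
\]
The derivatives of $\log\mu$ in $\log t$ and $\log\lambda$ are bounded, and
implicit differentiation gives
\begin{equation}\label{TH}
\begin{gathered}
T\asymp\min(\tau,\lambda^\alpha\tau^{\alpha/2}),\qquad
0\le\lambda\partial_\lambda T\le\alpha T,\qquad t\partial_tT\asymp T,\\
cT\le H\le CT|\log\tau| .
\end{gathered}
\end{equation}

Let $\mathcal O=\R^n$ if $n\le5$. Otherwise let $\mathcal O$ be the union of the
translates of the component in {\bf(H3)}. For small $\tau$,
\[
\Omega=\{\xi\in\mathcal O:\ \kappa-K(\xi)\le\tau^{\gamma/4n}\}
\]
is closed, periodic and different from $\R^n$. Fix $a$ with $a\alpha\ge1$ and
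$a(\beta-\alpha)>\alpha/2$. An end of the arch is described by a point
$X=(\xi,\lambda,z)$ of
\[
\mathcal A=\Omega\times[\tau^{2a},\tau^{1/2n}]\times\{z\in\R^n:|z|\le z_0\}.
\]
We write $\hat\lambda=\lambda/(1+|z|^2)$. By \eqref{TH} we can fix
$z_0=z_0(n)\in(0,1)$ so that the Hessian of $-H_t(\hat\lambda)$ in $z$ is at
least $cT_t(\lambda)$. All functions below are defined, with the same estimates,
on a neighborhood of unit size of the stated range.

\begin{Proposition}\label{P3}
Let $\tau$ be small. Every sequence of integers $N\to\infty$ has a subsequence
along which the following holds, for some $C^{2n+2}$ function $\Psi(t,X)$ on
$[\tau,2\tau]\times\mathcal A$ which is periodic in $\xi$.
\begin{enumerate}
\item[(a)] $\Psi=e(\xi,\lambda)-H_t(\hat\lambda)+O(\tau^\theta T_t(\lambda))$,
with two derivatives in $(\log t,\log\lambda,z)$.
\item[(b)] For each $t\in(\tau,2\tau)$ there are $L_N\to\infty$ and smooth
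functions $\mathcal E_N(X,X')$ on
\[
\{(X,X')\in\mathcal A^2:\ |\varrho|\le3\},\qquad
\varrho=\log(|\xi-\xi'|/L_N),
\]
invariant under simultaneous integer translations. Each interior critical point
of $\mathcal E_N$ gives a critical point of $E$ on chains with $N$ wide points and
the two narrow ends $(\xi,\lambda)$, $(\xi',\lambda')$. For large $N$,
\[
|\mathcal E_N-\Psi(t,X)-\Psi(t,X')-2t\varrho|\le t/10,
\]
and $\nabla\big(\mathcal E_N-\Psi(t,X)-\Psi(t,X')\big)\to0$ uniformly.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use the following form of the interpolation inequality on lines. If
$|f|\le\delta$ and $|\nabla^kf|\le C_kM^{C_k}$ for all $k$ on a unit ball, where
$\delta\le1\le M$, then for all $k$ and $s>0$,
\begin{equation}\label{interp}
|\nabla^kf|\le C_{k,s}M^{C_{k,s}}\delta^{1-s}\quad\mbox{at the center}.
\end{equation}
In the symbols $O(e^{-cN})$ and $O(1/N)$ only, constants may depend on $\tau$.

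\medskip
{\bf Step 1.} We parametrize the arch. Take $r=(r_0,\dots,r_N)\in\R^{N+1}$ and
$y_1,\dots,y_N\in\R^n$ with $y_1=y_N=0$, $|y_k|\le1$ and
\[
e^{-\alpha r_k}\asymp\tau\quad(0<k<N),\qquad
c\tau^{-1/2}\le e^{r_0},e^{r_N}\le\tau^{-3}.
\]
Put
\[
Q_k=e^{r_0+\dots+r_{k-1}}\frac{(y_k,1)}{\sqrt{1+|y_k|^2}}\in\HH,\qquad
\eta=\xi+e^{r_0}z,\qquad\eta'=\xi'+e^{r_N}z'.
\]
We call $(\xi,\lambda),\eta+Q_1,\eta+Q_2,\dots$ the {\em tower} of $(X;r,y)$, and
index it by $0,1,2,\dots$. Now impose the constraint
\begin{equation}\label{con}
r_0+\dots+r_N=2\log L,\qquad L=|\xi-\xi'| .
\end{equation}
With $\iota(Q)=Q/|Q|^2$ on $\R^{n+1}$, the {\em arch} is
\[
P_0=(\xi,\lambda),\qquad
P_k=\eta+\iota\big(\iota Q_k+\iota(\eta'-\eta)\big),\qquad
P_{N+1}=(\xi',\lambda').
\]
The map $Q_k\mapsto P_k$ is an isometry which takes the vertical axis to the
geodesic from $\eta$ to $\eta'$. Towers and arches are chains, with
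$\theta_0=\gamma/5n$. The points $P_1$ and $P_N$ determine this geodesic, and the
$P_k$ then determine all the parameters smoothly. So $(X,X',r,y)$, subject to
\eqref{con}, are local coordinates on $\HH^{N+2}$.

Let $\Theta$ be the reflection in $(\xi-\xi')^\perp$, and put $r'_k=r_{N-k}$,
$y_k'=\Theta y_{N+1-k}$. The corresponding points are
$Q'_k=L^2\Theta\iota Q_{N+1-k}$. For $k\le N/3$ and large $N$ we have
$|Q_k|,|Q_k'|\le L^{3/4}$. Expanding $\iota$, we get for these $k$
\begin{equation}\label{straight}
d(P_k,\eta+Q_k)+d(P_{N+1-k},\eta'+Q_k')=O(e^{-cN}).
\end{equation}

\medskip
{\bf Step 2.} We expand $E$ into terms of short range. For a chain, let
$E_{[i,j]}$ be the value of $E$ on $(P_i,\dots,P_j)$, and $0$ if $j<i$. Put
$V_{ii}=E(P_i)$ and
\[
V_{ij}=E_{[i,j]}-E_{[i+1,j]}-E_{[i,j-1]}+E_{[i+1,j-1]}\qquad(i<j).
\]
Then $E=\sum_{i\le j}V_{ij}$. Define $V^0_{ij}$ from $E^0$ in the same way.
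Insert $E=\sum E_k$. For each $k$, pair the terms which differ by the end point
farther from $k$. Proposition \ref{P2}(c) gives
\begin{equation}\label{V1}
|V_{ij}|+|V_{ij}^0|\le C\tau^{\theta(j-i)} .
\end{equation}
It also shows that $V_{ij}\to0$, for $i<j$, when $P_i$ or $P_j$ goes to infinity
in $\HH$.

On a tower, integrate Proposition \ref{P2}(b) while $Q_j$ is dilated to infinity,
or while $\lambda\to0$. The interactions decay exponentially along these paths,
so
\begin{equation}\label{V2}
V_{ij}=-\langle\sigma_i,\sigma_j\rangle+O(\tau^{1+\theta})\quad(1\le i<j),\qquad
V_{0j}=-\langle\sigma_0,\sigma_j\rangle+O(\tau^\theta\ve_{01})\quad(j\ge1).
\end{equation}
The first formula holds for $V_{ij}^0$ too. By Proposition \ref{P2}(d),
\begin{equation}\label{V3}
|V_{ij}-V_{ij}^0|\le Cj^C\tau^{\theta i}\qquad(1\le i\le j).
\end{equation}

Let $G(r,y)=E^0(Q_1,\dots,Q_N)$, and define on the tower
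\[
B(X;r,y)=\sum_{1\le i\le j\le N/3}(V_{ij}-V^0_{ij})+\sum_{1\le j\le N/3}V_{0j}.
\]
By invariance, $G(r,y)=G(r',y')=E^0(P_1,\dots,P_N)$. For the arch we claim that
\begin{equation}\label{split}
\begin{split}
E(P)={}&2\kappa^{-\alpha}S+e(\xi,\lambda)+e(\xi',\lambda')+G(r,y)\\
&+B(X;r,y)+B(X';r',y')+O(e^{-cN}).
\end{split}
\end{equation}
Indeed, an interval $[i,j]$ within $N/3$ of one end is handled by
\eqref{straight}. Any other interval either has length at least $N/7$, and
\eqref{V1} applies, or carries only widths above $e^{cN}$, and Proposition
\ref{P2}(d) applies. By \eqref{interp} with $M=N$, \eqref{split} holds with any
fixed number of derivatives.

The first sum in $B$ depends on $X$ only through $\eta$, and is periodic in
$\eta$. Let $\bar B(r,y)$ be its mean over $\eta$, and put $A=B-\bar B$. Then
\begin{equation}\label{model}
\begin{split}
G+\bar B(r,y)+\bar B(r',y')={}&NS-c_2e^{-2r_0}-c_2e^{-2r_N}\\
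&-\sum_{k=1}^{N-1}\frac{c_0e^{-\alpha r_k}}
{[(1+|y_k|^2)(1+|y_{k+1}|^2)]^{\alpha/2}}+\sum_{0\le i\le j\le N}R_{ij},
\end{split}
\end{equation}
\begin{equation}\label{anchor}
A=-c_1\hat\lambda^\alpha e^{-\alpha r_0}\Big(1+\sum_{1\le j\le N/3}A_j\Big).
\end{equation}
Here $R_{ij}$ involves only the $r_k,y_k$ with $i\le k\le j$, and it involves
$\Theta$ only when $j=N$ and $i>N/2$. The term $A_j$ involves only $X$ and the
$r_k,y_k$ with $k\le j$. We claim that, with $2n+4$ derivatives,
\begin{equation}\label{rem}
|R_{ij}|\le\tau^{1+\theta(1+j-i)},\qquad|A_j|\le\tau^{\theta j}.
\end{equation}

By \eqref{V2} and Lemma \ref{A2}, each term left over in \eqref{model} is
$O(\tau^{1+\theta})$. This suffices when $j-i$ is bounded. For large $j-i$ we use
\eqref{V1} and \eqref{V3} instead, and decrease $\theta$. In doing so we count
$V_{ij}-V_{ij}^0$ as a part of $R_{0j}$.

For $A_j$, note that
$\ve_{01}=\hat\lambda^\alpha e^{-\alpha r_0}(1+O(\tau^\theta))\ge\tau^C$. So the
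terms $V_{0j}$ are handled by \eqref{V2} for bounded $j$ and by \eqref{V1} for
large $j$. The wide points have widths at least $c\tau^{-1/2}$. Hence the $k$-th
Euclidean derivatives of $V_{ij}-V_{ij}^0$ in $\eta$ are at most
$C_kj\tau^{k/2}$. Being periodic, this function differs from its mean by at most
$C_kj\tau^{k/2}$, for every $k$. This suffices for bounded $j$, and for large $j$
we use \eqref{V1} and \eqref{V3}. The bounds on derivatives follow from
\eqref{interp}, with $M=1+j-i$ or $M=j$. This proves \eqref{rem}.

\medskip
{\bf Step 3.} We replace \eqref{con} by a multiplier $t$, and let $\Theta$ be an
arbitrary reflection. For $\vartheta,\vartheta'\in[0,1]$ consider the function of
$(r,y)$
\begin{equation}\label{lag}
G+\bar B(r,y)+\bar B(r',y')+\vartheta A(X;r,y)+\vartheta'A(X';r',y')
-t\sum_kr_k .
\end{equation}
Without the terms $R_{ij}$ and $A_j$ it has the critical point
\begin{equation}\label{mcp}
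\begin{gathered}
y=0,\qquad\alpha c_0e^{-\alpha r_k}=t\quad(0<k<N),\\
e^{r_0}=\mu_t(\vartheta^{1/\alpha}\hat\lambda),\qquad
e^{r_N}=\mu_t(\vartheta'^{1/\alpha}\hat\lambda').
\end{gathered}
\end{equation}
The Hessian there is diagonal, with entries comparable to $-\tau$ in $r$ and to
$\tau$ in $y$. By \eqref{rem}, the gradient of the omitted terms is
$O(\tau^{1+\theta})$ in the maximum norm near \eqref{mcp}, with $2n+3$
derivatives. So the contraction principle gives a critical point of \eqref{lag}.
Uniformly in $N$, it differs from \eqref{mcp} by $O(\tau^\theta)$ in the maximum
norm, with $2n+3$ derivatives in $(\log t,X,X',\Theta)$. Let $\F$ be the critical
value.

Change $(X',\vartheta',\Theta)$ arbitrarily, and let $d_k$ be the size of the
resulting change of $(r_k,y_k)$. The equations with index $k<N/2$ do not contain
these parameters. Subtracting them gives
\[
d_k\le C\sum_l\tau^{\theta(1+|k-l|)}d_l\qquad(k<N/2).
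\]
Hence $2^{(N/2-k)_+}d_k$ attains its maximum at some $k\ge N/2$. Since
$d_k\le C|\log\tau|$ for all $k$, we get $d_k=O(e^{-cN})$ for $k\le N/3$. Now
$\partial_\vartheta\F$ is the value of $A(X;r,y)$ at the critical point. It is
therefore independent of $(X',\vartheta',\Theta)$ up to $O(e^{-cN})$.

Fix a reflection $\Theta_0$ and define
\[
\Psi_N(t,X)=e(\xi,\lambda)+\int_0^1\partial_\vartheta\F
\big|_{\vartheta'=0,\,\Theta=\Theta_0}\,d\vartheta .
\]
Let $\F_0(t,\Theta)$ be $\F$ at $\vartheta=\vartheta'=0$. Let $\F_1$ be
$e(\xi,\lambda)+e(\xi',\lambda')+\F$ at $\vartheta=\vartheta'=1$. The involution
$(r,y)\mapsto(r',y')$ exchanges the two ends in \eqref{lag}. Hence
\begin{equation}\label{dec}
\F_1=\F_0(t,\Theta)+\Psi_N(t,X)+\Psi_N(t,X')+O(e^{-cN}),
\end{equation}
and by interpolation this holds in $C^2$. By \eqref{anchor} and \eqref{mcp},
\[
\Psi_N-e=-\int_0^1c_1\Big(\frac{\hat\lambda}
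{\mu_t(\vartheta^{1/\alpha}\hat\lambda)}\Big)^\alpha(1+O(\tau^\theta))\,d\vartheta
=-H_t(\hat\lambda)\,(1+O(\tau^\theta)),
\]
with $2n+3$ derivatives. So a subsequence of $\Psi_N$ converges in $C^{2n+2}$. By
\eqref{TH} the limit $\Psi$ satisfies (a).

\medskip
{\bf Step 4.} We restore the constraint. We have $\partial_t\F=-\sum r_k$, and
$\partial_tr_k\asymp-1/\tau$ for every $k$. Together with \eqref{rem} this gives
\begin{equation}\label{F0}
\partial_t^2\F_0,\ \partial_t^2\F_1\asymp N/\tau,\qquad
|\nabla_\Theta\F_0|+|t\partial_t\nabla_\Theta\F_0|\le\tau^{1+\theta}.
\end{equation}
Fix $t\in(\tau,2\tau)$ and define $L_N$ by
$2\log L_N=-\partial_t\F_0(t,\Theta_0)$. Then $L_N\ge e^{cN}$. Let
$|\varrho|\le3$, and let $\Theta$ again be the reflection in $(\xi-\xi')^\perp$.
By \eqref{dec} and \eqref{F0}, the equation $-\partial_t\F_1(\tilde t)=2\log L$
has a unique solution $\tilde t=t+O(1/N)$.

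The critical point of Step 3 with multiplier $\tilde t$ satisfies \eqref{con}.
So it is critical, on the hyperplane \eqref{con}, for the main part of
\eqref{split}. Up to a constant, the critical value is
\[
\F_1(\tilde t)+2\tilde t\log L=\F_1(t)+2t\log L+O(1/N).
\]
The derivatives of $\Theta$ and $\log L$ in $\xi,\xi'$ are $O(1/L)$. So by
\eqref{dec} the gradient of this value in $(X,X')$ is
$\nabla\big(\Psi_N(t,X)+\Psi_N(t,X')\big)+O(1/N)$.

The Hessian of \eqref{lag} in $(r,y)$ has an inverse bounded independently of
$N$. In the Hessian with respect to $(r,y,t)$, its Schur complement is
$\partial_t^2\F_1$. So the Hessian on the hyperplane has an inverse which is
polynomially bounded in $N$. The error $O(e^{-cN})$ in \eqref{split} therefore
moves the critical point by $O(e^{-cN})$. We obtain a locally unique critical
point of $E$ in $(r,y)$, depending smoothly on $(X,X')$. Let $\mathcal E_N$ be
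its value minus $2\kappa^{-\alpha}S+\F_0(t,\Theta_0)+2t\log L_N$. By Step 1,
critical points of $\mathcal E_N$ give critical points of $E$. The estimates in
(b) follow, because
$|\F_0(t,\Theta)-\F_0(t,\Theta_0)|\le C\tau^{1+\theta}\le t/20$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

Let $\Psi$ be as in Proposition \ref{P3}. Put
$m(t)=\min_{\mathcal A}\Psi(t,\cdot)$ and $\TT^n=\R^n/\Z^n$. The following lemma
removes the variables $\lambda$ and $z$.

\begin{Lemma}\label{L4}
There are $t\in(\tau,2\tau)$ and a regular value $b\in(m(t),m(t)+t/10)$ of
$\Psi(t,\cdot)$ such that $\mathcal X=\{\Psi(t,\cdot)\le b\}$ lies in the
interior of $\mathcal A$, and $X\mapsto\xi$ induces a homotopy equivalence of
$\mathcal X/\Z^n$ onto a compact $n$-dimensional submanifold with boundary
$D\subset\Omega/\Z^n$.
\end{Lemma}

\begin{proof}
We first show that all minimizers are interior. We use Proposition \ref{P3}(a),
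\eqref{TH} and Lemma \ref{A2}. By {\bf(H2)} and the choice of $a$,
\[
m(t)\le\Psi(t,x_0,\tau^a,0)\le C\tau^{a\beta}-c\tau^{a\alpha+\alpha/2}
\le-\tfrac c2\tau^{a\alpha+\alpha/2}.
\]
Where $\lambda=\tau^{2a}$, we have
$\Psi\ge-C\tau^{2a\alpha+\alpha/2}|\log\tau|>m(t)$. Where $\lambda=\tau^{1/2n}$
or $\xi\in\partial\Omega$, we have $e\ge c\tau^{1/2}$ and
$H\le C\tau|\log\tau|$, so $\Psi>0$. Finally, $\nabla_z^2\Psi\ge cT$, and
$\nabla_z\Psi=O(\tau^\theta T)$ at $z=0$. So $\Psi$ has a unique minimum in $z$,
at a point $z=O(\tau^\theta)$.

Let $\hat\Psi(t,\xi,\lambda)=\min_z\Psi$. At the minimum point, the mixed
derivatives of $\Psi$ in $z$ and $\log t$, or $z$ and $\log\lambda$, are
$O(\tau^\theta T)$. Hence
\begin{equation}\label{twist}
t\lambda\,\partial_t\partial_\lambda\hat\Psi=-t\partial_tT+O(\tau^\theta T)<0 .
\end{equation}

The function $m$ is a minimum of functions with uniformly bounded second
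derivatives. So it is semiconcave, and has a second order Taylor expansion at
almost every point. Fix such a point $t$, and let $(\xi_*,\lambda_*)$ minimize
$\hat\Psi(t,\cdot)$. Since $\hat\Psi(s,\cdot)\ge m(s)$, for large $M$ the
function
\[
(s,\lambda)\mapsto\hat\Psi(s,\xi_*,\lambda)-m'(t)(s-t)+M(s-t)^2
\]
has a local minimum at $(t,\lambda_*)$. Its gradient vanishes there, so
$\partial_t\hat\Psi(t,\xi_*,\lambda_*)=m'(t)$. By \eqref{twist}, $\xi_*$
therefore determines $\lambda_*$. Its Hessian is positive semidefinite and has a
nonzero entry off the diagonal, so
$\partial_\lambda^2\hat\Psi(t,\xi_*,\lambda_*)>0$.

Thus distinct minimizers of $\Psi(t,\cdot)$ have distinct $\xi$, and at each of
them the Hessian in $(\lambda,z)$ is positive definite. By compactness modulo
$\Z^n$, the following holds for $b$ close to $m(t)$. A segment joining two points
of $\mathcal X$ with the same $\xi$ stays in the region where this Hessian is
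positive definite. So the fibers of $\mathcal X$ are convex, and each contains a
unique, nondegenerate minimum point of $\Psi$. The minimum value $\psi(\xi)$ is of
class $C^2$, and $D=\{\psi\le b\}/\Z^n$. By Sard's theorem we may take $b$
regular for $\Psi(t,\cdot)$, and then it is regular for $\psi$. Contracting each
fiber to its minimum point gives the homotopy equivalence.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Given $\epsilon$, fix $\tau$ small. By Proposition \ref{P2} and elliptic
regularity, an arch which is critical for $E$ gives a solution with all the
stated properties, once $N$ is large. Suppose that for infinitely many $N$ there
is no such arch. Apply Proposition \ref{P3} to these $N$, and choose $t$ and
$\mathcal X$ by Lemma \ref{L4}. Let
\[
\mathcal Y=(\mathcal X\times\mathcal X)/\Z^n,\qquad
\mathcal Y_L=\mathcal Y\cap\{|\xi-\xi'|\le L\},
\]
where $\Z^n$ acts on both factors at once. The sets $\mathcal Y_L$ are compact,
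and $\mathcal E_N$ has no critical point in $\mathcal Y\cap\{|\varrho|<3\}$.

The set $D$ is nonempty and different from $\TT^n$. If $n\ge6$, its preimage in
$\R^n$ lies in $\mathcal O$, and so has infinitely many components. By Lemmas
\ref{L4} and \ref{B1},
\begin{equation}\label{inf}
\dim H_*(\mathcal Y;\C)=\infty .
\end{equation}

Take $\varphi\in C_c^\infty(-3,3)$ with $\varphi\ge0$ and $\varphi=1$ on
$[-2,2]$. Consider the flow of $-\varphi(\varrho)\nabla\mathcal E_N$, for the
Euclidean gradient. Since $b$ is a regular value, Proposition \ref{P3}(b) shows
that for large $N$ this flow maps $\mathcal Y$ into itself. On
$\mathcal Y\cap\{|\varrho|\le3\}$ we have
\[
|\mathcal E_N-2m(t)-2t\varrho|\le3t/10 .
\]
So $\varrho$ never increases by more than $\frac12$ along a trajectory. In
particular, a trajectory which starts in $\mathcal Y_{L_N+1}$ stays in
$\{\varrho\le1\}$. On the compact set $\mathcal Y\cap\{|\varrho|\le1\}$,
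$|\nabla\mathcal E_N|$ has a positive lower bound. Hence all these trajectories
reach $\{\varrho\le-1\}$ within a common time, and remain in
$\{\varrho\le-\frac12\}$ afterwards. Thus the inclusion of $\mathcal Y_{L_N+1}$
in $\mathcal Y$ is homotopic to a map into $\mathcal Y_{L_N}$.

Let $M_L$ be the image of $H_*(\mathcal Y_L;\C)$ in $H_*(\mathcal Y;\C)$. It is
finite dimensional, because $\mathcal Y_L$ lies in a finite subcomplex. We have
just shown that $M_{L_N+1}=M_{L_N}$. Now let $\Z^n$ act on $\mathcal Y$ by
translating $X$ alone. The unit vectors and their negatives map
$\mathcal Y_{L_N}$ into $\mathcal Y_{L_N+1}$. So $M_{L_N}$ is a
$\C[\Z^n]$-submodule. The quotient of $\mathcal Y$ by this action is a finite
complex and $\C[\Z^n]$ is Noetherian, so $H_*(\mathcal Y;\C)$ is a finitely
generated module. For large $N$ its generators lie in $M_{L_N}$. Then
$H_*(\mathcal Y;\C)=M_{L_N}$, which contradicts \eqref{inf}.
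\end{proof}

\appendix
\section{Estimates for one bubble}

Let $P=(\xi,\lambda)$ be wide or narrow. We use the notation of Section \ref{S2}
without the index, and write $\kappa_P$ for $1$ or $\kappa$. Put
$\delta=1/\lambda$ in the wide case and $\delta=\lambda+\kappa-K(\xi)$ in the
narrow case. Let $\chi\in C^2$ be a periodic solution of $-\Delta\chi=K-1$.

\begin{Lemma}\label{A1}
For $1\le q\le\infty$,
\[
\Big|\int hf\,d\nu\Big|\le C\delta^\theta\|f\|_{W^{1,1}},\qquad
\|\G(hf)\|_{W^{1,q}}\le C\delta^\theta\big(\|f\|_{L^q}+\|f\|_{W^{1,1}}\big).
\]
\end{Lemma}

\begin{proof}
Write $x=\xi+\lambda y$, so that $d\nu=c(1+|y|^2)^{-n}dy$. In the narrow case
$\|h\|_{L^n}\le C\delta^\theta$ by H\"older continuity, and the first bound
follows from Sobolev's inequality. In the wide case
$h=-\lambda^{-1}\operatorname{div}_y\big[(\nabla\chi)(\xi+\lambda y)\big]$, and
we integrate by parts.

For the second bound, cut the kernel of $\G$ smoothly at distance $s$ from the
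diagonal. The near part maps $L^q$ to $W^{1,q}$ with norm at most $Cs$. By the
first bound, the far part contributes at most
$Cs^{-n}\delta^\theta\|f\|_{W^{1,1}}$ in $W^{1,\infty}$. Take
$s=\delta^{\theta/(n+1)}$.
\end{proof}

\begin{Lemma}\label{A2}
For wide $P$,
\[
E(P)=S-c_2\lambda^{-2}+O(\lambda^{-2-\theta}),\qquad
c_2=\frac12\int_{[0,1]^n}|\nabla\chi|^2\int_{\R^n}U_{(0,1)}^{2p}>0 .
\]
For narrow $P$ we have $e(\xi,\lambda)\asymp\int(\kappa-K)\,d\nu$. In particular,
\[
e\ge c\lambda^n,\qquad e\ge c(\kappa-K(\xi))-C\lambda^\gamma,\qquad
e(x_0,\lambda)\le C\lambda^\beta .
\]
\end{Lemma}

\begin{proof}
Here $v=1+\phi$ solves $(1-\Delta_{\mathbb S})v=(1+h)v^p+Y$ with $\Pi\phi=0$, and
$\|\phi\|_{W^{1,\infty}}\le C\delta^\theta$. Testing with $v$, $1$ and $\phi$
gives, with all integrals on the sphere,
\begin{gather*}
n\kappa_P^\alpha E=\int(|\nabla v|^2+v^2),\qquad
(1-p)\int\phi=\int h+p\int h\phi+O(\|\phi\|_{L^2}^2),\\
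\int|\nabla\phi|^2=\int h\phi+O(\|\phi\|_{L^2}^2).
\end{gather*}
Therefore
\begin{equation}\label{one}
\kappa_P^\alpha E=S-\frac1{p+1}\int h-\frac12\|\phi\|_{H^1}^2
+O(\|\phi\|_{L^2}^2).
\end{equation}
By \eqref{fix} and Lemma \ref{A1},
\begin{equation}\label{lin}
\mathcal L(\phi,Y)=(\G h,0)+O(\delta^\theta\|\phi\|_{H^1})
\quad\mbox{in }H^1\times\mathcal H .
\end{equation}

In the narrow case $h\le0$, and \eqref{lin} gives
\[
\|\phi\|_{H^1}^2\le C\|h\|^2_{L^{2n/(n+2)}}\le C\|h\|_{L^1}^{1+2/n}.
\]
So $e\asymp\|h\|_{L^1}$. The three inequalities follow because $K$ is periodic
and nonconstant, is H\"older continuous, and satisfies {\bf(H2)} with $\beta<n$.

In the wide case, repeated integration by parts gives $\int h=O(\lambda^{-3})$.
Let $U=U_P$ and $\phi_1=\chi U^{p-1}$, so that
$\|\phi_1\|_{L^\infty}\le C\lambda^{-2}$. We have
\[
-\Delta(U\phi_1)=hU^p-2\operatorname{div}(\chi\nabla U^p)+\chi\Delta U^p .
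\]
By scaling, the last two terms are $O(\lambda^{-2})$ in the dual of $\mathcal D$.
So $\G h=\phi_1+O(\lambda^{-2})$ in $H^1$. Averaging the periodic function
$|\nabla\chi|^2$,
\[
\|\phi_1\|_{H^1}^2=\int_{\R^n}|\nabla(\chi U^p)|^2dx
=2c_2\lambda^{-2}+O(\lambda^{-3}).
\]
Now \eqref{lin} gives $\|\phi-\phi_1\|_{H^1}\le C\lambda^{-1-\theta}$, and hence
$\|\phi\|_{L^2}\le C\lambda^{-1-\theta}$. We conclude by \eqref{one}.
\end{proof}

\section{A topological lemma}

We use the following consequence of the acyclicity lemma of Peskine--Szpiro and
the Auslander--Buchsbaum formula; see \cite[Sections 1.3 and 1.4]{BH}.
\begin{quote}
$(*)$ Let $0\to F_s\to\dots\to F_0\to0$ be a complex of finitely generated free
modules over a regular local ring of dimension $c$. If its total homology is
nonzero and has finite length, then $s\ge c$.
\end{quote}

\begin{Lemma}\label{B1}
Let $D\ne\TT^n$ be a nonempty compact $n$-dimensional submanifold of $\TT^n$ with
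boundary, and let $\tilde D$ be its preimage in $\R^n$. Suppose that $n\le5$, or
that $\tilde D$ has infinitely many components. Then
$H_*\big((\tilde D\times\tilde D)/\Z^n;\C\big)$ is infinite dimensional.
\end{Lemma}

\begin{proof}
The maximal ideals of $\Lambda=\C[\Z^n]$ correspond to the characters
$\omega\in(\C^*)^n$. Let $\mathcal C$ be the chain complex of a periodic
triangulation of $\tilde D$. It is a bounded complex of finitely generated free
$\Lambda$-modules, and $\mathcal C\otimes_\Lambda\C_\omega$ computes the homology
$H_*(D;\omega)$ with local coefficients. The sets
\[
\mathcal V_j=\{\omega:H_j(D;\omega)\ne0\},\qquad\mathcal V=\bigcup_j\mathcal V_j
\]
are Zariski closed, and $1\in\mathcal V_0$. By Nakayama's lemma, $\mathcal V$ is
the support of the module $H_*(\mathcal C)$; compare \cite{DF}. Apply the same
fact to the $\Z^n$-cover $(\tilde D\times\tilde D)/\Z^n$ of $D\times D$. By the
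K\"unneth formula, the support of its homology is
\[
\{\omega:H_*(D;\omega)\otimes H_*(D;\omega^{-1})\ne0\}
=\mathcal V\cap\mathcal V^{-1}.
\]
A finite dimensional module has finite support. So it suffices to show that
$\mathcal V\cap\mathcal V^{-1}$ is infinite.

The set $\mathcal V_0$ consists of the characters which are trivial on the
fundamental group of some component of $D$. It is invariant under inversion, and
it is infinite if $\tilde D$ has infinitely many components. Next let $D'$ be the
closure of $\TT^n\setminus D$. For $\omega\ne1$ we have $H_*(\TT^n;\omega)=0$. By
excision and duality,
\[
H_{n-1}(D;\omega)\cong H_n(\TT^n,D;\omega)\cong H_n(D',\partial D';\omega)
\cong H^0(D';\omega).
\]
So $\mathcal V_{n-1}$ is also invariant under inversion. We may therefore assume
that $\mathcal V_0$ and $\mathcal V_{n-1}$ are finite, and that $n\le5$. Every
component of $D$ has nonempty boundary, so $\mathcal V_j=\emptyset$ for $j\ge n$.

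Let $\mathcal W$ be an irreducible component of $\mathcal V$ through $1$, with
prime ideal $\mathfrak p$ and codimension $c$. The local ring
$\Lambda_{\mathfrak p}$ is regular of dimension $c$; let $k$ be its residue
field. The homology of $\mathcal C_{\mathfrak p}$ is nonzero and has finite
length. The complex $\mathcal C_{\mathfrak p}$ is homotopy equivalent to a
minimal free complex, whose rank in degree $j$ is
$\dim_kH_j(\mathcal C\otimes k)$. Let $j_0\le j_1$ be the lowest and highest
degrees in which this rank is nonzero. By $(*)$, $j_1-j_0\ge c$. By
semicontinuity, $\mathcal W\subset\mathcal V_{j_0}\cap\mathcal V_{j_1}$.

In particular $c\le j_1\le n-1$, so $\mathcal W$ is infinite. It is then
contained in neither $\mathcal V_0$ nor $\mathcal V_{n-1}$. Hence $j_0\ge1$ and
$j_1\le n-2$, so that $c\le n-3$ and $\dim\mathcal W\ge3$. The subvarieties
$\mathcal W$ and $\mathcal W^{-1}$ of the smooth variety $(\C^*)^n$ both contain
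$1$. Therefore
\[
\dim(\mathcal W\cap\mathcal W^{-1})\ge6-n\ge1 .\qedhere
\]
\end{proof}

\end{document}
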